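# Codes, Lookup Tables, and Optimal-Length PCPs of Proximity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amireddy, Behera, Srinivasan, Sudan, and Willumsgaard gave a polynomial-size PCP for 3-coloring $n$-vertex graphs using one composition, and later one using none. The recent PCP of Gay and Jeronimo can be used to bring the length down to $O(n^2)$ bits. We give a PCP of $O(n^2/\log n)$ bits that makes a constant number of bit queries, tosses $2\log n-\log\log n+O(1)$ coins, and uses no composition. It is a PCP of proximity, and we prove unconditionally that constant-query PCPs of proximity for 3-coloring need $\Omega(n^2/\log n)$ bits. The same argument shows that the optimal length for $k$-SAT on $n$ variables is $\Theta(n^k/\log n)$, for every fixed $k\ge3$.

The construction has two new steps. The first hashes the constraints, deterministically and without changing their solutions, into a system that is smaller by a factor of $\log n$. The second evaluates the *encoding* of this system with a constant number of lookups in a short table. We use the multiplicative locally testable codes of Gay and Jeronimo as a black box.

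## 1 Introduction

In this paper we construct a constant-query PCP for graph 3-coloring that is shorter than the adjacency matrix of the graph. We also show that, among PCPs of proximity, its length is optimal up to a constant factor.

The classical proofs of the PCP theorem [AS98, ALMSS98, Din07] compose several verifiers. Amireddy, Behera, Srinivasan, Sudan, and Willumsgaard [ABSSW25] needed only one composition. Their main theorem concerns graphs on a vertex set $V\subseteq\mathbb F_q^m$ of extension degree $d$ and Macaulay complexity $\mu$, with $q\ge cd^3$. It gives a constant-query PCP for 3-coloring with $q^{O(\mu+m)}$ symbols of $O(d\log q)$ bits each.

Two later works go further. The same authors [ABSSW26] obtained a binary PCP of polynomial size with no composition. Gay and Jeronimo [GJ26] then gave a direct constant-query PCP of length $O(S\log S)$ for circuits of size $S$.

The obvious circuit for checking a coloring has size $O(n^2)$, and Lupanov's method [Lup56] reduces this to $O(n^2/\log n)$. So [GJ26] yields length $O(n^2)$, and we take this as the bound to beat.

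| Constant-query binary PCP | Compositions | Length on $n$-vertex graphs |
|---|---|---|
| [ABSSW25] | one | $n^{O(1)}$ |
| [ABSSW26] | none | $n^{O(1)}$ |
| [BS08, Din07] | many | $n^2\,\mathrm{polylog}\,n$ |
| [GJ26], obvious circuit | none | $O(n^2\log n)$ |
| [GJ26], Lupanov's circuit | none | $O(n^2)$ |
| **This paper** | none | $O(n^2/\log n)$ |

Our bound is the one that linear-length PCPs for circuits would give, if they exist. We do not settle that question. As in [ABSSW25], we measure length by the number of vertices, and on graphs with $o(n^2/\log^2n)$ edges the PCP of [GJ26] remains shorter. Our upper bound depends on the code construction in the preprint [GJ26], quoted as Theorem 3.3, and inherits its very large constants.

### 1.1 Overview of Our Construction

**The bottleneck.** Introduce a variable $x_u$ for each pair $u$ consisting of a vertex and a color. A proper coloring must satisfy $x_ux_v=0$ whenever $u$ and $v$ conflict. An algebraic PCP in the style of [ABSSW25] encodes the table of all these products and certifies that it is zero. This costs $n^2$ bits even with codes of constant rate.

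**Hashing the constraints.** We replace the conflicts by equations $x_u\cdot L_{u,\beta}(x)=0$. Here $\beta$ ranges over $O(n/\log n)$ blocks of $O(\log n)$ variables each, and $L_{u,\beta}$ is a linear form in block $\beta$.

Summing constraints allows violations to cancel, and we rule this out in two stages. The sums are the parity checks of a tensor code, so cancellation requires $n^2/\mathrm{polylog}\,n$ violations. We then apply the same checks to a sparse subgraph. It is too small for any cancellation, but it is chosen to catch every assignment with that many violations (Section 4).

**Lookups inside a code.** Each new equation involves about $\log n$ variables. The prover therefore supplies a table of all linear forms in each block, as in the "Four Russians" method [ADKF70]. Such a table alone does not help, since a single equation may be the only one that fails.

We instead encode the sequence of blocks first, and tabulate the linear forms of each *encoded* block. The verifier encodes the coefficients of the forms $L_{u,\beta}$ itself, and uses an encoded coefficient vector as an address in the table. The answers form a word of the product code, to which a zero test applies (Section 5). In this way each query address carries $\Theta(\log n)$ bits of information about the graph. No verifier can do better, and this is the source of the lower bound (Section 7).

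**Related constructions.** The plan of encoding a coloring, multiplying by an encoded edge table, and running a zero test follows [BS08, ABSSW25]. Our zero test is the one from [GJ26], who also show that their codes remain testable under tensor products, in the spirit of [DSW06]. We include proofs of both facts. We do not use their routing network, and they do not treat proximity.

Hadamard encodings of large symbols appear in [ALMSS98, Gol25, ABSSW26], where they reduce the alphabet at a cost in length. Here they reduce the length. Our parity checks are built from expander codes [SS96]. The sampling step in our lower bound is standard; see, e.g., [GS06].

## 2 Formal Statement of Our Results

We write $\delta(f,g)$ for relative Hamming distance and $\delta(f,\mathcal S)$ for the distance from $f$ to a set $\mathcal S$, with $\delta(f,\emptyset)=1$. Logarithms are in base 2.

**Definition 2.1 (Constraint satisfaction).** Fix $k\ge2$ and a finite alphabet $\Sigma$. A *pattern* is a nonempty set of at most $k$ pairs from $[n]\times\Sigma$. A *$k$-CSP* $\Phi$ on $n$ variables is a set of forbidden patterns. Its solution set $\mathrm{Sol}(\Phi)$ consists of those $\sigma\in\Sigma^n$ for which $\{(v,\sigma(v)):v\in[n]\}$ contains no forbidden pattern.

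Both 3-COLOR (with $k=2$) and $k$-SAT are of this form.

**Definition 2.2 (Verifiers and the class PCP).** A *verifier* reads the whole instance, runs in polynomial time, and queries its oracles nonadaptively. A language is in $\mathsf{PCP}_{1,1/2}[r,\ell,a]$ if it has a verifier with perfect completeness and soundness error $1/2$ that tosses $r$ coins and reads $\ell$ proof symbols of $a$ bits each.

> **Theorem 2.3 (Main Theorem).** For every $k\ge2$ and $\Sigma$ there are constants $c,\ell,\gamma>0$ and a verifier $\mathcal V$ as follows. The verifier is given a $k$-CSP $\Phi$ on $n\ge2$ variables, and oracle access to $\sigma\in\Sigma^n$ and to a proof $\Pi$.
>
> 1. **Completeness.** If $\sigma\in\mathrm{Sol}(\Phi)$, then some $\Pi$, computable in polynomial time from $(\Phi,\sigma)$, makes $\mathcal V$ accept with probability 1.
> 2. **Soundness.** For all $\sigma$ and $\Pi$, $\mathcal V$ rejects with probability at least $\gamma\cdot\delta(\sigma,\mathrm{Sol}(\Phi))$.
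> 3. **Efficiency.** The proof has at most $cn^k/\log n$ bits. The verifier makes $\ell$ queries and tosses at most $k\log n-\log\log n+c$ coins.

**Corollary 2.4.** 3-COLOR on $n$-vertex graphs is in
$$\mathsf{PCP}_{1,1/2}[\,2\log n-\log\log n+O(1),\ O(1),\ 1\,]$$
with proofs of $O(n^2/\log n)$ bits. The same holds for $k$-SAT on $n$ variables, with $k\log n$ and $n^k$ in place of $2\log n$ and $n^2$.

*Proof.* Make $\sigma$ part of the proof, written in binary, and read invalid symbols as a fixed element of $\Sigma$. Unsatisfiable instances are then rejected with probability at least $\gamma$. Repetition along an expander walk of constant length [AKS87] raises this to $1/2$ with $O(1)$ extra coins. ∎

**Remark 2.5.** In the setting of the main theorem of [ABSSW25] we have $n=|V|\le q^m$. We therefore get at most $2m\log q+O(1)$ coins and one-bit symbols, whatever the field, the extension degree, and the Macaulay complexity. Our verifier does not use the geometry of $V$.

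The length in Theorem 2.3 cannot be improved.

**Theorem 2.6 (Optimality).** Consider 3-COLOR with $k=2$, or $k$-SAT with a fixed $k\ge3$. There is $\delta_0>0$ such that the following holds for all constants $\ell$ and $0\le p_0<p_1\le1$. Suppose every instance $\Phi$ on $n$ variables has an $\ell$-query randomized test of pairs $(\sigma,\Pi)\in\Sigma^n\times\{0,1\}^L$ such that:

- every solution $\sigma$ is accepted with probability at least $p_1$ for some $\Pi$;
- every $\sigma$ with $\delta(\sigma,\mathrm{Sol}(\Phi))\ge\delta_0$ is accepted with probability at most $p_0$ for all $\Pi$.

Then $L=\Omega(n^k/\log n)$. The test may be adaptive and may use unlimited time and randomness.

**Remark 2.7.** Theorem 2.6 is about proximity, since no such bound holds for ordinary PCPs if $\mathsf P=\mathsf{NP}$. For ordinary PCPs the leading term of our randomness is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Listing the tests of a verifier with $(k-\varepsilon)\log n$ coins would compress the instance to $O(n^{k-\varepsilon}\log n)$ bits, which implies that inclusion [DvM14, JP19].

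## 3 Preliminaries

Implied constants may depend on $k$, on $\Sigma$, and on the constants of Theorem 3.3. For linear codes $C\subseteq\mathbb F^I$ and $C'\subseteq\mathbb F^{I'}$, the tensor code $C\otimes C'$ consists of the $I\times I'$ matrices with all columns in $C$ and all rows in $C'$. It is spanned by the words $f\otimes f'$ with $f\in C$ and $f'\in C'$. Its distance is the product of the two distances.

**Fact 3.1 (Expanders [LPS88]).** There is a constant $d_0$ such that, given $\nu_0$, one can construct in time $\mathrm{poly}(\nu_0)$ a $d_0$-regular graph with between $\nu_0$ and $O(\nu_0)$ vertices, whose eigenvalues other than the largest are at most $d_0^{0.6}$ in absolute value.

We also use the expander mixing lemma. In a $\Delta$-regular multigraph on $\nu$ vertices with eigenvalue bound $\lambda$, the number of directed edges from $A$ to $B$ is at most $\Delta|A||B|/\nu+\lambda\sqrt{|A||B|}$.

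### 3.1 Multiplicative Locally Testable Codes

Let $\Gamma$ be a finite group and $I=[b]\times\Gamma$. The group acts on $\mathbb F^I$ by $(g\cdot f)(j,h)=f(j,g^{-1}h)$. We identify $\Gamma$ with the orbit $\{1\}\times\Gamma\subseteq I$.

**Definition 3.2 (Good code).** Let $\kappa\ge2$. A linear code $C\subseteq\mathbb F^I$ is a *$\kappa$-good $\Gamma$-code* if $b\le\kappa$ and the following hold.

1. $C$ is invariant under $\Gamma$ and has relative distance at least $1/\kappa$.
2. Some $\eta\in C$ restricts on $\Gamma$ to the indicator of the identity.
3. $C$ comes with at most $\kappa$ *checks*, each a list of at most $\kappa$ triples $(\lambda_i,j_i,t_i)\in\mathbb F\times[b]\times\Gamma$. The *code test* picks a uniform $g\in\Gamma$ and accepts $f$ if $\sum_i\lambda_if(j_i,gt_i)=0$ for every check. It always accepts codewords, and it rejects any $f$ with probability at least $\delta(f,C)/\kappa$.

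Every $f:\Gamma\to\mathbb F$ has the *extension* $\widehat f=\sum_g f(g)\,(g\cdot\eta)\in C$, which agrees with $f$ on $\Gamma$. Vector-valued functions are extended coordinatewise.

**Theorem 3.3 (Gay and Jeronimo [GJ26, Section 1.1]).** There are a finite field $\mathbb F$ of characteristic 2 and a constant $\kappa$ such that the following holds. For every $N$ there are a group $\Gamma$ with $N\le|\Gamma|\le O(N)$ and two $\kappa$-good $\Gamma$-codes $C,D\subseteq\mathbb F^I$ such that the pointwise product of any two words of $C$ lies in $D$. The group, the checks, and the words $\eta$ can be computed deterministically in time $\mathrm{poly}(N)$.

In [GJ26] this is stated for $\Gamma=\mathrm{SL}_2(\mathbb F_{2^r})$, where $r$ is any sufficiently large multiple of a fixed integer. Consecutive group orders have bounded ratio, which gives the form above. We fix this field $\mathbb F$ from now on.

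### 3.2 Testing Tensor Products

**Lemma 3.4.** Let $C\subseteq\mathbb F^I$ be $\kappa$-good, and let $C'\subseteq\mathbb F^{I'}$ be any linear code of relative distance at least $1/\kappa$. Suppose the columns of a matrix $A$ have average distance $\varepsilon_1$ from $C$, and its rows have average distance $\varepsilon_2$ from $C'$. Then $\delta(A,C\otimes C')=O_\kappa(\varepsilon_1+\varepsilon_2)$.

*Proof.* Put $\varepsilon=\varepsilon_1+\varepsilon_2$. We may assume $3\kappa^6\varepsilon<1$. Replace every row by a nearest word of $C'$ to get $A'$. Then $\delta(A,A')=\varepsilon_2$, so the columns of $A'$ have average distance at most $\varepsilon$ from $C$. The code test makes at most $\kappa^2$ queries, each uniform on one orbit. It therefore rejects a random column of $A'$ with probability at most $\kappa^3\varepsilon$.

Call $g\in\Gamma$ *bad* if the test at $g$ rejects some column of $A'$. The values of one check at $g$, over all columns, form a linear combination of rows, and hence a word of $C'$. So a bad $g$ rejects at least a $1/\kappa$ fraction of the columns. Thus at most a $\kappa^4\varepsilon$ fraction of $\Gamma$ is bad.

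Every word in the column span of $A'$ passes the test at all other $g$, so it is within $\kappa^5\varepsilon<1/(3\kappa)$ of $C$. By the distance of $C$, the nearest-codeword map is well defined and linear on this span. Extend it to a linear map on $\mathbb F^I$ and apply it to every column of $A'$. The new columns lie in $C$, and the new rows are linear combinations of rows of $A'$. The result lies in $C\otimes C'$ and is within $\kappa^5\varepsilon+\varepsilon_2$ of $A$. ∎

**Corollary 3.5.** The tensor product of a $\kappa$-good $\Gamma$-code and a $\kappa$-good $\Gamma'$-code is an $O_\kappa(1)$-good $(\Gamma\times\Gamma')$-code.

*Proof.* There are $bb'$ orbits. Invariance and distance are immediate, and $\eta\otimes\eta'$ gives item 2. As checks, apply those of the first code to the $b'$ columns indexed by $(j',1)$, and those of the second code to the $b$ rows indexed by $(j,1)$. The resulting code test includes a test of a uniform column and a test of a uniform row. Now apply Lemma 3.4. ∎

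### 3.3 Linearity Testing

Let $\mathrm{Had}$ be the code of all $\mathbb F$-linear functions $\mathbb F^w\to\mathbb F$. Its relative distance is at least $1/2$. The *linearity test* picks uniform $a,a'\in\mathbb F^w$ and accepts $f$ if $f(a+\lambda a')=f(a)+\lambda f(a')$ for all $\lambda\in\mathbb F$. It makes $O(1)$ queries.

**Lemma 3.6.** If the linearity test rejects $f$ with probability $\varepsilon$, then $\delta(f,\mathrm{Had})\le14\varepsilon$.

*Proof.* We may assume $\varepsilon<1/14$. By [BLR93], a map between finite abelian groups that fails additivity on at most an $\varepsilon<1/6$ fraction of pairs is within $2\varepsilon$ of an additive map. Let $\phi$ be this map for $f$.

Fix $\lambda$. By a union bound, $\phi(\lambda a')=\lambda\phi(a')$ with probability at least $1-7\varepsilon>1/2$. The vectors $a'$ with this property form a subgroup, so all vectors have it. Hence $\phi\in\mathrm{Had}$. ∎

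## 4 Block Systems

In this section we turn a $k$-CSP into $O(n^k/\log n)$ equations of a form that suits table lookups.

**Definition 4.1 (Block system).** A *block system* in the variables $x_1,\dots,x_N$ consists of *blocks* $B_1,\dots,B_K\subseteq[N]$ and a list of *arrays*. An array contains, for every $u\in[N]^{k-1}$ and $\beta\in[K]$, one equation
$$\sum_{J\subseteq[k-1]}\Big(\prod_{i\in J}x_{u_i}\Big)\,L_{J,u,\beta}(x)=0,$$
where each $L_{J,u,\beta}$ is an affine function over $\mathbb F$ of the variables in $B_\beta$. The *width* of the system is $\max_\beta|B_\beta|$.

We need two combinatorial lemmas. The first gives a code with few parity checks, all of them short.

**Lemma 4.2 (Short parity checks).** Let $w=\Theta(\log N)$. For all large $N$ one can construct, in deterministic polynomial time, a 0/1 matrix $P$ with $N$ columns and $O(N/\log N)$ rows such that:

1. every row has at most $w$ ones;
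2. every nonzero $z\in\mathbb F^N$ with $Pz=0$ has at least $N/\log^2N$ nonzero entries.

*Proof.* Expanding $z$ in a basis of $\mathbb F$ over $\mathbb F_2$ shows that it suffices to work over $\mathbb F_2$. Let $s$ be a power of $d_0$ with $s^9=\Theta(\log N)$.

*A small matrix.* We first find an $s^7\times s^8$ matrix $P_0$, with at most 10 ones per column, in which every nonzero kernel vector has weight greater than $s^5$. Let each column be the sum of 10 independent uniform unit vectors. A given set of $i\le s^5$ columns can sum to zero only if at least $5i$ of its $10i$ draws repeat an earlier draw. This has probability at most
$$2^{10i}(10i/s^7)^{5i}\le(40/s^2)^{5i}.$$
The union bound is $\sum_{i\ge1}(40^5/s^2)^i$, which is less than 1 for large $s$. Exhaustive search finds $P_0$ in time $2^{O(s^8\log s)}=N^{o(1)}$.

*Compressing by a factor of $s$.* Let $N'\ge s^8$. A power of a graph from Fact 3.1 gives an $s^8$-regular multigraph with eigenvalue bound $s^{4.8}$ on $\nu$ vertices, where $N'/s^8\le\nu\le O(N'/s^8)$. Index coordinates by the edges of its bipartite double cover, and impose the checks $P_0$ at every vertex.

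Consider a nonzero kernel vector of weight $W$. Let $A$ and $B$ be the sets of left and right endpoints of its support, and put $\tau=\sqrt{|A||B|}$. Each of these vertices meets more than $s^5$ support edges. By the mixing lemma,
$$s^5\tau\le W\le s^8\tau^2/\nu+s^{4.8}\tau .$$
For large $s$ this gives $\tau\ge\nu/(2s^3)$, and so $W\ge\nu\ge N'/s^8$.

Keep only $N'$ of the columns. We obtain a matrix with between $N'/s$ and $O(N'/s)$ rows, at most 20 ones per column, and no nonzero kernel vector of weight below $N'/s^8$.

*Nine rounds.* Put $N_0=N$. For $i=1,\dots,9$, let $P_i$ be the matrix just constructed for $N'=N_{i-1}$, and let $N_i$ be its number of rows. Then $N/s^i\le N_i\le O(N/s^i)$.

Let $z\ne0$ have weight below $N/\log^2N$. Since $s^{16}=o(\log^2N)$, for $0\le i\le8$ the vector $P_i\cdots P_1z$ has weight at most
$$20^iN/\log^2N<N/s^{16}\le N_i/s^8 .$$
By induction on $i$, we get $P_9\cdots P_1z\neq0$.

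The product $P_9\cdots P_1$ has $O(N/\log N)$ rows and at most $20^9N$ ones. Split each row into as few rows as possible with disjoint supports of size at most $w$. This adds $O(N/w)$ rows and can only shrink the kernel. ∎

The second lemma gives a sparse set of constraints that detects every assignment with many violations. Call a subset of $[N]^k$ *symmetric* if it is closed under permuting coordinates. Put $\theta=\lceil\log N\rceil^{-2k}$.

**Lemma 4.3 (Sparse witness set).** For large $N$ and symmetric $M\subseteq[N]^k$, one can construct in deterministic polynomial time a symmetric $S\subseteq M$ with $|S|<\theta N^k$ such that, for all $U\subseteq[N]$,
$$S\cap U^k=\emptyset\quad\Longrightarrow\quad|M\cap U^k|<\theta N^k .$$

*Proof.* Let $p=\theta/(4\,k!)$, and let $S_0$ contain each element of $M$ independently with probability $p$. View $A=\mathbf 1_{S_0}/p-\mathbf 1_M$ as an $N^{k-1}\times N$ real matrix. Its entries are independent, have mean zero, and are at most $1/p$ in absolute value. In
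$$\operatorname{tr}\big((AA^{\mathsf T})^2\big)=\sum_{u,u',v,v'}A_{uv}A_{uv'}A_{u'v}A_{u'v'},$$
a term has nonzero expectation only if $u=u'$ or $v=v'$. There are at most $2N^{2k-1}$ such terms, so the expected trace is at most $2N^{2k-1}/p^4$.

The trace is a sum of polynomially many terms, each depending on at most four random choices. The method of conditional expectations therefore finds an $S_0$ meeting this bound in polynomial time. The trace bounds the fourth power of the operator norm. So for every $U$,
$$\big|\,|S_0\cap U^k|/p-|M\cap U^k|\,\big|\le N^{k/2}\|A\|\le2N^{k-1/4}/p<\theta N^k .$$

Taking $U=[N]$ gives $|S_0|\le2pN^k$. The symmetric closure $S$ of $S_0$ lies in $M$ and has size at most $\theta N^k/2$. The displayed inequality gives the implication. ∎

Now identify $[n]\times\Sigma$ with $[N]$, where $N=n|\Sigma|$. For $\sigma\in\Sigma^n$, let $x^\sigma\in\mathbb F^N$ be the indicator vector of $\{(v,\sigma(v)):v\in[n]\}$.

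**Lemma 4.4 (Hashing a CSP).** Let $w=\Theta(\log N)$ and let $n$ be large. From a $k$-CSP $\Phi$ one can construct in deterministic polynomial time a block system with three arrays, $O(N/\log N)$ blocks, and width at most $w$, whose solution set in $\mathbb F^N$ is exactly $\{x^\sigma:\sigma\in\mathrm{Sol}(\Phi)\}$.

*Proof.* Let $M\subseteq[N]^k$ consist of the tuples, with repetitions allowed, whose entries include either a forbidden pattern or two pairs $(v,c),(v,c')$ with $c\ne c'$. This set is symmetric. The vectors $x^\sigma$ with $\sigma\in\mathrm{Sol}(\Phi)$ are exactly the solutions of
$$\sum_{c\in\Sigma}x_{(v,c)}=1\quad\text{for all }v\in[n],\tag{1}$$
$$x_{u_1}\cdots x_{u_k}=0\quad\text{for all }u\in M.\tag{2}$$
Indeed, (2) allows at most one nonzero $x_{(v,c)}$ for each $v$, and (1) forces one of them to equal 1. The rest of (2) excludes the forbidden patterns.

To express (1), divide $[n]$ into $O(n/w)$ groups of size at most $w/|\Sigma|$. Each group $G$ gives a block $G\times\Sigma$. The equations of one group involve only its block and number at most $N$. So all of (1) fits in one array, with the unused entries set to $0=0$.

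For (2), add the supports of the rows of the matrix $P$ from Lemma 4.2 as further blocks. Let $S$ come from Lemma 4.3. For each $M'\in\{M,S\}$, form an array containing
$$x_{u_1}\cdots x_{u_{k-1}}\sum_{v\in[N]:\,(u,v)\in M'}P_{\beta v}\,x_v=0\tag{3}$$
for all $u\in[N]^{k-1}$ and all rows $\beta$ of $P$. Its other entries are $0=0$. Clearly (2) implies (3).

Conversely, assume (3). For $u\in[N]^k$ define $Z_{M'}(u)=\mathbf 1_{M'}(u)\,x_{u_1}\cdots x_{u_k}$. By (3), every line of $Z_{M'}$ in the last direction lies in $\ker P$. By symmetry this holds in every direction, so $Z_{M'}\in(\ker P)^{\otimes k}$. Hence $Z_{M'}$ is either zero or has at least $\theta N^k$ nonzero entries.

Since $|S|<\theta N^k$, we get $Z_S=0$. This says that $S\cap U^k=\emptyset$, where $U$ is the support of $x$. By Lemma 4.3, $Z_M$ has $|M\cap U^k|<\theta N^k$ nonzero entries. So $Z_M=0$, which is (2). ∎

## 5 Zero Tests through a Lookup Table

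### 5.1 The Zero-on-Orbit Test

Let $D\subseteq\mathbb F^{[b]\times\Gamma}$ be a $\kappa$-good $\Gamma$-code, and put $D_0=\{Q\in D:Q|_\Gamma=0\}$. The following test for $D_0$ is the fibre certificate of [GJ26].

> **Algorithm 1: Zero-on-orbit test.**
> *Oracles:* a word $W_1=Q$ and a certificate $W_2,\dots,W_b$, all in $\mathbb F^{[b]\times\Gamma}$.
>
> 1. Run the code test of $D$ on every $W_j$, using one uniform $g\in\Gamma$.
> 2. Pick a uniform $z\in[b]\times\Gamma$. For every check of $D$, verify that $\sum_i\lambda_i\,(t_i\cdot W_{j_i})(z)=0$.
> 3. Pick a uniform $h\in\Gamma$. Verify that $W_j(1,h)=0$ for every $j$.

**Lemma 5.1.** Algorithm 1 makes $O_\kappa(1)$ queries. Every $Q\in D_0$ has a certificate, computable in polynomial time, that is always accepted. If each of the three steps rejects with probability at most $\varepsilon$, then $\delta(Q,D_0)=O_\kappa(\varepsilon)$.

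*Proof.* The query bound is immediate.

**Completeness.** Put $W_j=\sum_g\eta(j,g^{-1})\,(g\cdot Q)$. Then $W_1=Q$. Every $W_j$ lies in $D_0$, because $D_0$ is an invariant subspace. For each check, substituting $h=t_ig$ gives
$$\sum_i\lambda_i\,(t_i\cdot W_{j_i})=\sum_h\Big(\sum_i\lambda_i\,\eta(j_i,h^{-1}t_i)\Big)(h\cdot Q)=0,$$
since $\eta$ passes the code test.

**Soundness.** We may assume $(1+\kappa^2)\varepsilon<1/\kappa$. By Step 1, each $W_j$ is within $\kappa\varepsilon$ of some $W_j^*\in D$. For each check, the word $R=\sum_i\lambda_i(t_i\cdot W^*_{j_i})$ lies in $D$. By Step 2 its relative weight is at most $(1+\kappa^2)\varepsilon$, so $R=0$.

Define $f(j,g)=W_j^*(1,g^{-1})$. For every check and every $g$,
$$\sum_i\lambda_if(j_i,gt_i)=\sum_i\lambda_iW^*_{j_i}(1,t_i^{-1}g^{-1})=R(1,g^{-1})=0 .$$
Thus $f\in D$. By Step 3, the relative weight of $f$ is at most $\varepsilon+b\kappa\varepsilon<1/\kappa$. Hence $f=0$, and in particular $W_1^*\in D_0$. ∎

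### 5.2 Evaluating an Encoded Array

Fix $N$, $K$, and $w$ with $|\mathbb F|^{2w}\le N$. Apply Theorem 3.3 to $N$ to get $(\Gamma,I,C,D)$, and to $K$ to get $(\Gamma',I',C',D')$. Put
$$\Omega=I^{k-1}\times I',\qquad\Lambda=\Gamma^{k-1}\times\Gamma',\qquad\mathcal C=C^{\otimes(k-1)}\otimes C',\qquad\mathcal D=D^{\otimes(k-1)}\otimes D'.$$
By Corollary 3.5, $\mathcal C$ and $\mathcal D$ are $O(1)$-good $\Lambda$-codes of length $|\Omega|=O(N^{k-1}K)$. The pointwise product of two words of $\mathcal C$ lies in $\mathcal D$, as one sees on pure tensors.

The lookup table will be a word of $C'\otimes\mathrm{Had}$. These words are exactly the functions $Y(\zeta,a)=\langle a,y(\zeta)\rangle$, where each of the $w$ coordinates of $y:I'\to\mathbb F^w$ is a word of $C'$.

**Lemma 5.2 (Lookup lemma).** For each $J\subseteq[k-1]$, let $\alpha_J:\Lambda\to\mathbb F$ and $\rho_J:\Lambda\to\mathbb F^w$ be given. One can construct in polynomial time a deterministic rule that assigns to any $X:I\to\mathbb F$ and $Y:I'\times\mathbb F^w\to\mathbb F$ a word $Q_{X,Y}:\Omega\to\mathbb F$ with the following properties.

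1. **Locality.** Each entry of $Q_{X,Y}$ is computed by $O(1)$ nonadaptive queries to $X$ and $Y$.
2. **Correctness.** If $X\in C$ and $Y\in C'\otimes\mathrm{Had}$, with $y$ as above, then $Q_{X,Y}\in\mathcal D$. Moreover, for $(u,\beta)\in\Lambda$,
$$Q_{X,Y}(u,\beta)=\sum_J\Big(\prod_{i\in J}X(u_i)\Big)\big(\alpha_J(u,\beta)+\langle\rho_J(u,\beta),y(\beta)\rangle\big).$$
3. **Stability.** For any two pairs of oracles, $\delta(Q_{X,Y},Q_{X^*,Y^*})\le k\,\delta(X,X^*)+2^{k+2}\,\delta(Y,Y^*)$.

*Proof.* Let $\widehat\alpha_J$ and $\widehat\rho_J$ be the extensions in $\mathcal C$. We would like to read $Y(\zeta,\widehat\rho_J(\xi,\zeta))$, but these addresses may be concentrated in a small part of the table. Random self-correction would cost $\Theta(w)$ extra coins, so we split the addresses deterministically.

Fix $J$ and $\zeta$, and put $t=|I|^{k-1}/|\mathbb F|^w\ge1$. Go through the points $\xi\in I^{k-1}$ in order, choosing a decomposition
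$$\widehat\rho_J(\xi,\zeta)=a_J(\xi,\zeta)+a'_J(\xi,\zeta)$$
so that no vector is used more than $\lceil3t\rceil\le4t$ times in either role. At any stage, at most a third of $\mathbb F^w$ has reached the limit in the first role, and at most a third in the second. So a permitted decomposition always exists.

Let $e\in C$ and $e'\in C'$ be the extensions of the constant function 1. Put $X_J(\xi)=\prod_{i\in J}X(\xi_i)\prod_{i\notin J}e(\xi_i)$, and define
$$Q_{X,Y}(\xi,\zeta)=\sum_JX_J(\xi)\Big(\widehat\alpha_J(\xi,\zeta)\,e'(\zeta)+Y\big(\zeta,a_J(\xi,\zeta)\big)+Y\big(\zeta,a'_J(\xi,\zeta)\big)\Big).$$
This reads $k-1$ entries of $X$ and $2^k$ entries of $Y$, which proves locality.

Under the hypothesis of item 2, the two lookups add up to $\langle\widehat\rho_J(\xi,\zeta),y(\zeta)\rangle$. With superscripts denoting coordinates, we get
$$Q_{X,Y}=\sum_J\Big((X_J\otimes e')\cdot\widehat\alpha_J+\sum_{j=1}^w(X_J\otimes y^{(j)})\cdot\widehat\rho_J^{\,(j)}\Big).$$
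Each summand is a pointwise product of two words of $\mathcal C$, so the sum lies in $\mathcal D$. On $\Lambda$ the factors $e$ and $e'$ equal 1, which gives the stated formula.

Finally, let $(\xi,\zeta)$ be uniform in $\Omega$. Each query to $X$ is uniform. Each query to $Y$ hits any given entry with at most four times the uniform probability. A union bound gives stability. ∎

## 6 Proof of the Main Theorem (Theorem 2.3)

For bounded $n$ the verifier reads all of $\sigma$, so assume that $n$ is large. Put $N=n|\Sigma|$ and $w=\lfloor\log N/(2\log|\mathbb F|)\rfloor$. Take the block system of Lemma 4.4, with $K=O(N/\log N)$ blocks. We use the codes of Section 5.2, and we regard $[N]$ and $[K]$ as subsets of $\Gamma$ and $\Gamma'$.

**Copying the blocks.** For each block introduce a vector of variables $y(\beta)\in\mathbb F^w$, meant to list the variables of $B_\beta$ in order. Rewrite every $L_{J,u,\beta}$ in terms of these copies, as $\alpha_J(u,\beta)+\langle\rho_J(u,\beta),y(\beta)\rangle$.

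Add a fourth array of the same form. Its equation at $(u,\beta)$ is $x_{u_1}-y^{(j)}(\beta)=0$ if $u_1$ is the $j$th element of $B_\beta$, and $0=0$ if $u_1\notin B_\beta$. This array forces the copies to be correct. So $x$ extends to a solution $(x,y)$ of the four arrays if and only if $x=x^\sigma$ for some $\sigma\in\mathrm{Sol}(\Phi)$.

Set all coefficients to zero on the rest of $\Lambda$. Let $Q^1_{X,Y},\dots,Q^4_{X,Y}$ be the words that Lemma 5.2 assigns to the four arrays.

**Oracles.** The proof $\Pi$ has three parts.

1. A word $X:I\to\mathbb F$, of length $O(N)$.
2. A table $Y:I'\times\mathbb F^w\to\mathbb F$, of length $O(K\sqrt N)$.
3. Four certificates for Algorithm 1 with the code $\mathcal D$, each of length $O(N^{k-1}K)$.

**Description of the verifier.**

> **Algorithm 2: The verifier $\mathcal V$.** Accept if all of the following pass.
>
> 1. Run the code test of $C$ on $X$.
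> 2. For a uniform $a\in\mathbb F^w$, run the code test of $C'$ on $Y(\cdot,a)$.
> 3. For a uniform $\zeta\in I'$, run the linearity test on $Y(\zeta,\cdot)$.
> 4. For $i=1,\dots,4$, run Algorithm 1 on $Q^i_{X,Y}$ and the $i$th certificate.
> 5. For a uniform $u\in[N]$, verify that $X(u)=x^\sigma_u$.

**Efficiency.** The field has constant size and characteristic 2, so each symbol is a fixed number of bits. The proof therefore has $O(N^{k-1}K)=O(n^k/\log n)$ bits. By Lemmas 5.1 and 5.2, the verifier makes $O(1)$ queries, one of them to $\sigma$. All the preprocessing takes deterministic polynomial time.

Count each step of Algorithm 1 as a separate subtest. Every subtest has a sample space of size $O(N^{k-1}K)$. For Step 3 of Algorithm 2 this follows from $|I'||\mathbb F|^{2w}=O(KN)$ and $k\ge2$.

Let $2^r$ be the least power of two that is at least all these sizes, so that $r\le k\log n-\log\log n+O(1)$. The verifier draws one $r$-bit integer, and each subtest reduces it modulo the size of its own sample space. Every outcome then has at least half its uniform probability. The analysis below does not need the subtests to be independent.

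**Completeness.** Let $\sigma\in\mathrm{Sol}(\Phi)$. Let $x=x^\sigma$, and let $y$ list its blocks, with all unused entries equal to zero. Take $X=\widehat x$ and $Y(\zeta,a)=\langle a,\widehat y(\zeta)\rangle$. Steps 1, 2, 3, and 5 always pass. By Lemma 5.2, each $Q^i_{X,Y}$ lies in $\mathcal D$ and vanishes on $\Lambda$. Lemma 5.1 supplies the certificates for Step 4.

**Soundness.** Suppose $\mathcal V$ rejects $(\sigma,\Pi)$ with probability $\varepsilon$. We show that $\delta(\sigma,\mathrm{Sol}(\Phi))=O(\varepsilon)$. Distances are at most 1, so we may assume that $\varepsilon$ is below a suitably small constant. Under exactly uniform sampling, each subtest rejects with probability at most $2\varepsilon$.

By Step 1, $X$ is within $O(\varepsilon)$ of some $X^*\in C$. By Steps 2 and 3, together with Lemmas 3.6 and 3.4, $Y$ is within $O(\varepsilon)$ of some $Y^*\in C'\otimes\mathrm{Had}$. Write $Y^*(\zeta,a)=\langle a,y^*(\zeta)\rangle$.

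Fix $i$. By Lemma 5.2, $Q^i_{X,Y}$ is within $O(\varepsilon)$ of $Q^i_{X^*,Y^*}\in\mathcal D$. By Step 4 and Lemma 5.1, it is also within $O(\varepsilon)$ of a word of $\mathcal D$ that vanishes on $\Lambda$. Since $\mathcal D$ has constant relative distance and $\varepsilon$ is small, these two codewords are equal.

Thus every $Q^i_{X^*,Y^*}$ vanishes on $\Lambda$. By the formula in Lemma 5.2, the pair $(X^*|_{[N]},y^*|_{[K]})$ solves all four arrays. Hence $X^*|_{[N]}=x^{\sigma^*}$ for some $\sigma^*\in\mathrm{Sol}(\Phi)$. Step 5 now gives
$$\frac{2}{|\Sigma|}\,\delta(\sigma,\sigma^*)=\delta(x^\sigma,x^{\sigma^*})\le2\varepsilon+\frac{|I|}{N}\,\delta(X,X^*)=O(\varepsilon).$$
This proves Theorem 2.3. ∎

## 7 The Length Is Optimal

Call a family of subsets of $\Sigma^n$ *$\delta_0$-separated* if, of any two distinct members, one contains a point at distance at least $\delta_0$ from the other. We first show that short proofs can serve only a small separated family.

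**Lemma 7.1.** Let $\mathcal F$ be a $\delta_0$-separated family of solution sets, each having a test as in Theorem 2.6. Then $\log|\mathcal F|=O\big((n+L)\log(n+L)\big)$.

*Proof.* Each test is a distribution over decision trees of depth at most $\ell$. Such a tree has $O(1)$ nodes, so it is described by $O(\log(n+L))$ bits.

Apply Hoeffding's inequality and a union bound over the $|\Sigma|^n2^L$ pairs $(\sigma,\Pi)$. This gives, for each test, a list of $O(n+L)$ trees whose acceptance frequency is within $(p_1-p_0)/3$ of the true acceptance probability on every pair.

Suppose two members $\mathcal S,\mathcal S'$ of $\mathcal F$ receive the same list, and say $\sigma\in\mathcal S$ is at distance at least $\delta_0$ from $\mathcal S'$. The test for $\mathcal S$ accepts some $(\sigma,\Pi)$ with probability at least $p_1$. The test for $\mathcal S'$ then accepts this pair with probability at least $p_1-\frac23(p_1-p_0)>p_0$, a contradiction. So the lists are distinct, and counting them gives the bound. ∎

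**Lemma 7.2.** For each problem in Theorem 2.6 there is $\delta_0>0$ such that, for all large $n$, there is a $\delta_0$-separated family of $2^{\Omega(n^k)}$ solution sets of instances on $n$ variables.

*Proof.* Let $m$ be a parameter. Take a binary linear code of dimension at least $km$, length $O(m)$, and distance $\Omega(m)$, defined by $O(m)$ parity checks of constant size [SS96]. Name $km$ coordinates of an information set $z_{j,i}$, for $j\in[k]$ and $i\in[m]$.

With auxiliary variables, the checks become a 3-CNF $\phi_0$ of size $O(m)$. Every value of $z$ extends to a solution of $\phi_0$. Two solutions with different values of $z$ differ in $\Omega(m)$ variables.

*The case of $k$-SAT.* For $E\subseteq[m]^k$, obtain $\phi_E$ from $\phi_0$ by adding the clause $\neg z_{1,i_1}\vee\dots\vee\neg z_{k,i_k}$ for every $(i_1,\dots,i_k)\in E$.

Suppose $(i_1,\dots,i_k)\in E'\setminus E$. Let $z$ be true exactly at $z_{1,i_1},\dots,z_{k,i_k}$. This value extends to a solution of $\phi_E$. Every solution of $\phi_{E'}$ has a different value of $z$, and so differs from that solution in $\Omega(m)$ variables.

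*The case of 3-COLOR.* Take $k=2$ and apply the standard reduction [GJS76] to $\phi_0$. The resulting graph has $O(m)$ vertices. It contains a triangle $T,F,B$, and each variable has a vertex adjacent to $B$. A variable is read as true when its vertex has the color of $T$. A proper coloring of these vertices extends to the whole graph exactly when it satisfies $\phi_0$. We make three additions.

- For each pair of triangle vertices, add $m$ vertices adjacent to both. Two proper colorings that differ on the triangle now differ on at least $m$ vertices.
- For each $j\in[m]$, add a path $z_{2,j},r_j,r'_j$, and join both $r_j$ and $r'_j$ to $F$. If $z_{2,j}$ is true, then $r'_j$ must have the color of $T$. Otherwise it can be given the color of $B$.
- For $E\subseteq[m]^2$, obtain $G_E$ by joining $z_{1,i}$ to $r'_j$ for every $(i,j)\in E$.

A value of $z$ occurs in a proper coloring of $G_E$ if and only if no $(i,j)\in E$ has both $z_{1,i}$ and $z_{2,j}$ true.

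Suppose $(i,j)\in E'\setminus E$. Take a proper coloring of $G_E$ in which $z$ is true exactly at $z_{1,i}$ and $z_{2,j}$. Every proper coloring of $G_{E'}$ either differs from it on the triangle, or agrees there and has a different value of $z$. In both cases the colorings differ on $\Omega(m)$ vertices.

For either problem, choose $m=\Theta(n)$ so that the instances have at most $n$ variables, and pad with unconstrained variables. The $2^{m^k}$ choices of $E$ give the required family. ∎

*Proof of Theorem 2.6.* The two lemmas give $(n+L)\log(n+L)=\Omega(n^k)$. We may assume $L\le n^k$, so $n+L=\Omega(n^k/\log n)$. Since $k\ge2$, it follows that $L=\Omega(n^k/\log n)$. ∎
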